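\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsfonts,amsmath,bm,hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\bOmega}{\boldsymbol{\Omega}}
\newcommand{\bGamma}{\boldsymbol{\Gamma}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bTheta}{\boldsymbol{\Theta}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bT}{\boldsymbol{T}}
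\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bbe}{\boldsymbol{\mathrm{e}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\vol}{{\ast 1}}

\begin{document}

\title{The $\Lambda$ and the CDM from a real Lorentz connection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the Lorentz gauge theory of Gallagher and Koivisto, the cosmological constant $\Lambda$ and the cold dark matter, CDM, are integration constants. That result uses a complexified gauge group and two fields added for the sake of $\Lambda$. We show that neither is needed. A real action for the Lorentz connection and the Khronon alone gives, in the broken phase, exactly Lorentzian general relativity with irrotational dust and an arbitrary $\Lambda\ge 0$. With eleven further scalar components the action becomes polynomial, and $\Lambda$ can be allowed either sign. We prove that eleven is the least possible number for a real polynomial theory in which $\Lambda$ is carried by the scalars and the fields share the symmetry of the cosmological metric. For the dust alone, the least number is nine.
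\end{abstract}

\maketitle

\section{Introduction}

A gauge theory of the Lorentz group needs more than its connection $\bomega^a{}_b$, with the covariant derivative $\bD$ and the curvature $\bR^a{}_b$, if it is to describe a spacetime. Traditionally one adds a coframe \cite{Utiyama,Kibble}. Z\l{}o\'snik {\it et al} \cite{ZUMK} found that it is enough to add a scalar in the vector representation, the {\it Khronon} $\tau^a$. The coframe and the metric are then the composites $\bbe^a=\bD\tau^a$ and $g=\eta_{ab}\bbe^a\otimes\bbe^b$. In the {\it broken phase}, where $\tau^2=\tau_a\tau^a<0$ and the coframe is non-degenerate, their theory contains general relativity with dust. Gallagher and Koivisto \cite{GK} exhibited this dust as an integration constant. They obtained $\Lambda$ as a second one by adjoining the scalar and the 3-form of Henneaux and Teitelboim \cite{HT}, see also \cite{Koivisto}.

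This account of the dark sector has two shortcomings. The first is that it is complex. The action of \cite{ZUMK} has the Einstein limit only for an imaginary Immirzi parameter \cite{ZUMK,KZ,NZ}, so real metrics must be selected by separate reality conditions. It is remarked in \cite{ZUMK} that one could instead use two independent real connections, which costs 24 more field components. More recently a real $Spin(4)$ theory has been proposed \cite{KZZ}. There, Lorentzian physics is reached by a Wick rotation whose general validity is conjectured. The second shortcoming is that the gauge theory supplies only the CDM. The $\Lambda$ comes from five more components that could be attached to any theory of gravity.

Several of the ideas we use are known in other settings. Dust is an integration constant in Ho\v{r}ava and mimetic gravity \cite{Mukohyama,CM}, and it appears together with $\Lambda$ in the two-measure model of \cite{GNP}. A squared 4-form field strength makes $\Lambda$ an integration constant \cite{DvN,ANT}. The 3-form potential can be a Chern-Simons form \cite{HJV} or, closest to our construction, the axial torsion of a metric-affine theory \cite{IP}. In each of these models the metric is a fundamental field.

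Our conclusion is that one real Lorentz connection and the Khronon already contain both the $\Lambda$ and the CDM. Sections \ref{dm} and \ref{cc} derive this from a polynomial action with 11 extra real components, in place of the $24+5$ above, and then eliminate all of them. Section \ref{minimality} proves that, under assumptions stated there, a polynomial action cannot have fewer. We set $8\pi G=1$, $\eta_{ab}=\mathrm{diag}(-1,1,1,1)$, $\epsilon_{0123}=1$ and $\vol=\bbe^0\wedge\bbe^1\wedge\bbe^2\wedge\bbe^3$. Variations have compact support, and $\simeq$ means equality up to an exact form.

\section{Dark matter}\label{dm}

We begin with the dust. From now on all fields are real. Introduce a symmetric traceless 0-form $\sigma_{ab}$ and a singlet 0-form $\chi$, and use them to displace the connection,
\be\label{Omega}
\bOmega^{ab}=\bomega^{ab}+\left(\tau^a\sigma^b{}_c-\tau^b\sigma^a{}_c+\chi\,\epsilon^{ab}{}_{cd}\tau^d\right)\left(\tau^c\tau_f-\tau^2\delta^c_f\right)\bD\tau^f\,.
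\ee
The gravitational action is
\be\label{IG}
I_G=\frac14\int\epsilon_{abcd}\,\bD\tau^a\wedge\bD\tau^b\wedge\bR^{cd}(\bOmega)\,.
\ee
It is polynomial and at least quadratic in $\tau^a$, so it retains the symmetric solution $\tau^a=0$ without a spacetime.

The action is even in $\tau^a$, and in the broken phase we may take $\tau^a=t\,\delta^a_0$ with $t=\sqrt{-\tau^2}>0$. This gauge condition is algebraic and can be imposed in the action. It gives
\be\label{gauge}
\bbe^0=\bd t\,,\qquad \bomega^{0I}=\bbe^I/t\,,\qquad \bomega^{IJ}=-\epsilon^{IJK}\bA^K\,.
\ee
Thus $(\bomega,\tau)$ amounts to a function $t$, three 1-forms $\bbe^I$ and an $SO(3)$ connection $\bA^I$. We write $\bSigma^I=\frac12\epsilon^{IJK}\bbe^J\wedge\bbe^K$ and $\bv=\bbe^1\wedge\bbe^2\wedge\bbe^3$.

Since $\bd\bbe^0=0$, the Levi-Civita connection obeys $\mathring\bomega^{0I}\wedge\bbe^I=0$. Hence $\mathring\bomega^{0I}=K_{IJ}\bbe^J$ with a symmetric $K_{IJ}$. Put $\mathring\bomega^{IJ}=-\epsilon^{IJK}\bGamma^K$, and decompose the 12 components of $\bA^I$ as
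\be\label{A}
\bA^I=\bGamma^I+\left(c\,\delta_{IJ}+S_{IJ}+\epsilon_{IJK}z_K\right)\bbe^J+w_I\,\bd t\,,
\ee
where $S_{IJ}$ is symmetric and traceless. By (\ref{Omega}), the difference $\bDelta=\bOmega-\mathring\bomega$ has the components $\bDelta^{0I}=\bk^I=k_{IJ}\bbe^J$ and $\bDelta^{IJ}=-\epsilon^{IJK}\bC^K$, where
\be\label{k}
k_{IJ}=t^{-1}\delta_{IJ}+t^3\sigma_{IJ}-K_{IJ}\,,\qquad \bC^I=\bA^I-\bGamma^I+t^3\chi\,\bbe^I\,.
\ee
All six $\sigma_{IJ}$ are free, because tracelessness only fixes $\sigma_{00}$. The three $\sigma_{0I}$ drop out of the action and are pure gauge.

Now insert $\bR(\bOmega)=\mathring\bR+\mathring\bD\bDelta+\bDelta\wedge\bDelta$ into (\ref{IG}). The first term gives the Einstein-Hilbert Lagrangian. The second is exact because $\mathring\bD\bbe^a=0$. The third gives
\be
\tfrac12\epsilon_{IJK}\,\bd t\wedge\bbe^I\wedge\left(\bk^J\wedge\bk^K-\bC^J\wedge\bC^K\right)+\epsilon_{IJK}\,\bSigma^I\wedge\bk^J\wedge\bC^K\,.
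\ee
In the last term only the part $w_K\bd t$ of $\bC^K$ could contribute, and it multiplies $k_{[IJ]}=0$. For the rest we use
\be\label{trace}
\epsilon_{IJK}\,\bbe^I\wedge X_{JL}\bbe^L\wedge Y_{KM}\bbe^M=\left(\mathrm{tr}X\,\mathrm{tr}Y-\mathrm{tr}\,XY\right)\bv\,.
\ee
With $\tilde c=c+t^3\chi$, the result is
\be\label{reduced}
I_G\simeq\int\left(\tfrac12\mathring R+Q\right)\vol\,,\qquad
Q=\tfrac12(k_{II})^2-\tfrac12k_{IJ}k_{IJ}-3\tilde c^{\,2}+\tfrac12S_{IJ}S_{IJ}-z_Iz_I\,.
\ee

At fixed $(t,\bbe^I)$, the passage from $(\bA^I,\sigma_{IJ},\chi)$ to $(k,\tilde c,S,z,c,w)$ is an invertible affine map of 19 variables at each point. It and its inverse are local, so we may vary the new variables instead of the old. The quadratic form $Q$ is non-degenerate in $(k,\tilde c,S,z)$, and their equations are therefore
\be\label{aux}
k_{IJ}=0\,,\qquad \tilde c=0\,,\qquad S_{IJ}=0\,,\qquad z_I=0\,.
\ee
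Being quadratic in these variables, $Q$ does not contribute to the other equations.

Let matter couple covariantly through the coframe, with the energy-momentum tensor $\mathcal T^{\mu\nu}$. The remaining variables enter through $g=-\bd t\otimes\bd t+\bbe^I\otimes\bbe^I$. With $u_\mu=-\partial_\mu t$, their variation is
\be\label{variation}
\delta I=-\int\left(G^{\mu\nu}-\mathcal T^{\mu\nu}\right)\left(e^I_\mu\,\delta e^I_\nu+u_\mu\,\partial_\nu\delta t\right)\vol\,.
\ee
The $\delta e^I_\nu$ are arbitrary, so the symmetric tensor $G^{\mu\nu}-\mathcal T^{\mu\nu}$ annihilates the three $e^I_\mu$. It must then be proportional to $u^\mu u^\nu$. Together with the variation of $t$, this gives
\be\label{dust}
G^{\mu\nu}=\mathcal T^{\mu\nu}+\rho\,u^\mu u^\nu\,,\qquad \nabla_\mu(\rho\,u^\mu)=0\,.
\ee
The vector $u$ is a unit gradient, and hence geodesic and irrotational. These are the Einstein equations with dust, whose mass is an integration constant along each flow line.

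If we omit $\chi$, then $\tilde c=c$ and the derivation goes through as before. For the CDM alone, the nine components of $\sigma_{ab}$ suffice.

\section{Cosmological constant}\label{cc}

The purpose of $\chi$ is that it leaves four components of the connection, $c$ and $w_I$, absent from (\ref{reduced}). These four make up a 3-form. The torsion of $\bomega$ is $\bT^a=\bD\bbe^a=\bR^a{}_b\tau^b$, and in the gauge (\ref{gauge}) it reads
\be\label{torsion}
\bT^0=0\,,\qquad \bT^I=\left(t^{-1}\delta_{IJ}-K_{IJ}\right)\bbe^J\wedge\bd t+\epsilon^{IJK}\left(\bA^J-\bGamma^J\right)\wedge\bbe^K\,.
\ee
The Nieh-Yan 3-form \cite{NY} of the Khronon is therefore
\be\label{B}
\bB=\bD\tau^a\wedge\bR_{ab}\tau^b=2\left(\bA^I-\bGamma^I\right)\wedge\bSigma^I=6c\,\bv+2w_I\,\bd t\wedge\bSigma^I\,.
\ee
The right-hand side is an arbitrary 3-form, so we can use $\bB$ as an independent variable in place of $(c,w)$.

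Take one more singlet $\lambda$ and a non-constant polynomial $U$. The full gravitational action is
\be\label{I}
I=I_G+\int\left[\lambda\,\bd\!\left(\bD\tau^a\wedge\bR_{ab}\tau^b\right)-\frac{U(\lambda)}{24}\epsilon_{abcd}\,\bD\tau^a\wedge\bD\tau^b\wedge\bD\tau^c\wedge\bD\tau^d\right].
\ee
In the new variables the added terms are $\lambda\,\bd\bB-U\vol$. They leave (\ref{aux}) unchanged, and the variations of $\bB$, $\lambda$ and $(t,\bbe^I)$ give
\begin{subequations}\label{efe}
\begin{gather}
\bd\lambda=0\,,\qquad \bd\bB=U'(\lambda)\,\vol\,,\label{efe1}\\
G^{\mu\nu}+\Lambda g^{\mu\nu}=\mathcal T^{\mu\nu}+\rho\,u^\mu u^\nu\,,\qquad \nabla_\mu(\rho\,u^\mu)=0\,,\qquad \Lambda=U(\lambda)\,.\label{efe2}
\end{gather}
\end{subequations}
Both $\Lambda$ and the dust are now integration constants. For $U=\lambda$, every real $\Lambda$ occurs, and $\oint_{\partial V}\bD\tau^a\wedge\bR_{ab}\tau^b$ is the volume of the region $V$. The global time carried by the independent {\it Kairon} of \cite{GK} has become a composite of the Khronon and the curvature.

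The converse holds globally. Take any solution of (\ref{efe2}) and the matter equations on an oriented spacetime, with $u=-\bd t$ a unit timelike gradient, $t>0$, and $\Lambda$ in the range of $U$. Choose a constant $\lambda$ with $U(\lambda)=\Lambda$. Since $t$ has no critical points, the spacetime has no compact component, and so every 4-form on it is exact. We can thus solve (\ref{efe1}) for $\bB$. In any oriented orthonormal coframe with $\bbe^0=\bd t$, read off $(c,w)$ from (\ref{B}), and define $\tau,\bomega,\sigma,\chi$ by (\ref{gauge})--(\ref{k}) and (\ref{aux}), with $\sigma_{0I}=0$. These formulae are covariant under rotations of the coframe, so they patch together into a solution of (\ref{I}). The freedom in $\bB$ is a closed 3-form, and its exact part is a gauge symmetry of the action.

Next we remove the extra fields. For $U=\lambda^2$, the fields $\sigma_{IJ}$, $\chi$ and $\lambda$ are determined algebraically by their own equations, namely $k_{IJ}=0$, $\tilde c=0$ and $\lambda=N/2$, where
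\be
N\,\vol=\bd\bB=\bT^a\wedge\bT_a-\bR_{ab}\wedge\bbe^a\wedge\bbe^b\,.
\ee
Substituting them back leaves the Lagrangian $(\frac12\mathring R+\frac12S_{IJ}S_{IJ}-z_Iz_I+\frac14N^2)\vol$. To write it covariantly, put $\bT_a=\frac12T_{abc}\,\bbe^b\wedge\bbe^c$ and note that by (\ref{torsion}) and (\ref{B}),
\be
\vartheta_{ab}\equiv t^{-1}T_{(ab)c}\tau^c\,,\qquad c=\tfrac1{12}\,t^{-1}\tau^d\epsilon_{dabc}T^{abc}
\ee
are the values of $k$ and $\tilde c$ at $\sigma=\chi=0$. Applying (\ref{reduced}) at those values, we obtain
\be\label{two}
I[\bomega,\tau]=\int\left[\tfrac14\epsilon_{abcd}\,\bbe^a\wedge\bbe^b\wedge\bR^{cd}+\left(\tfrac12\vartheta_{ab}\vartheta^{ab}-\tfrac12(\vartheta^a{}_a)^2+3c^2+\tfrac14N^2\right)\vol\right].
\ee
This real Lagrangian is a rational function of $\tau^a$, $\bD\tau^a$ and $\bR^{ab}$. It contains no other field and no constant but Newton's. Its spacetimes are exactly those of (\ref{efe2}), with the integration constant $\Lambda=N^2/4\ge0$.

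The polynomial theory also exists for a compact gauge group. Define $\bF^I=\bd\bA^I+\frac12\epsilon^{IJK}\bA^J\wedge\bA^K$ and $\bTheta^I=\bd\bbe^I+\epsilon^{IJK}\bA^J\wedge\bbe^K$. With $\bpi^I=\bOmega^{0I}=\pi_{IJ}\bbe^J$ and $\hat\chi=t^3\chi$, expanding the curvature in (\ref{I}) gives
\begin{align}\label{so3}
\bL\simeq{}&-\bd t\wedge\bbe^I\wedge\left(\bF^I+\hat\chi\,\bTheta^I\right)-\epsilon_{IJK}\left(\bTheta^I-\tfrac12\bd t\wedge\bpi^I\right)\wedge\bbe^J\wedge\bpi^K\nonumber\\
&-\left(3\hat\chi^2+U\right)\bd t\wedge\bv+\lambda\,\bd\!\left(\bbe^I\wedge\bTheta^I\right),
\end{align}
where $\pi_{IJ}$ is an arbitrary symmetric matrix. Now let $\phi^a$ be a vector of the real $SO(4)$, and put $r^2=\phi_a\phi^a$, $\bzeta=\phi_a\bD\phi^a$ and $\bE^a=r^2\bD\phi^a-\phi^a\bzeta$. Abbreviate $[X,Y,Z]=\epsilon_{abcd}\phi^aX^b\wedge Y^c\wedge Z^d$, and consider the polynomial
\begin{align}\label{so4}
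\bL={}&\tfrac12\bzeta\wedge\epsilon_{abcd}\phi^a\bD\phi^b\wedge\left(r^2\bR^{cd}+\bD\phi^c\wedge\bD\phi^d\right)-r^2\chi\,\bzeta\wedge\bE_a\wedge\bD\bE^a\nonumber\\
&-[\bD\bE,\bE,\sigma\bE]+\tfrac12r^2\bzeta\wedge[\bE,\sigma\bE,\sigma\bE]\nonumber\\
&-\tfrac16\left(3r^2\chi^2+U\right)\bzeta\wedge[\bE,\bE,\bE]+\lambda\,\bd\!\left(\bE_a\wedge\bD\bE^a\right).
\end{align}
In the gauge $\phi^a=r\delta^a_0$ we have $\bE^0=0$ and $r^2\bR^{IJ}+\bD\phi^I\wedge\bD\phi^J=-r^2\epsilon^{IJK}\bF^K$. Then (\ref{so4}) equals (\ref{so3}) term by term, with $t=r^3/3$, $\bbe^I=\bE^I$, $\pi_{IJ}=r\sigma_{IJ}$ and $\hat\chi=r\chi$. The Lorentzian metric $g=-r^2\bzeta\otimes\bzeta+\bE_a\otimes\bE^a$ therefore obeys (\ref{efe2}) exactly, with no Wick rotation. This is a different action from that of \cite{KZZ}. The idea of obtaining Lorentzian dynamics from real Euclidean variables goes back to \cite{Barbero,MU}.

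\section{Minimality}\label{minimality}

The action (\ref{two}) inverts the coframe, and so it has no symmetric phase. We now ask how many fields are needed to avoid this.

Consider any real Lorentz gauge theory of $\bomega$, $\tau$ and further differential forms $\Phi$ in finite-dimensional tensor representations. Let $n$ be the number of real components of $\Phi$, counting both form and Lorentz indices. The Lagrangian may be any invariant 4-form that is a polynomial in $\tau$, $\Phi$, $\bD\tau$, $\bD\Phi$ and $\bR$ under the wedge product. The metric is $g=\bD\tau_a\otimes\bD\tau^a$. By a {\it cosmology} we mean a solution in the broken phase in which all the fields are homogeneous and isotropic up to Lorentz gauge transformations. It has a scale factor $a(t)$, an expansion rate $H=\dot a/a$ and a spatial curvature $\kappa$. We consider three requirements.
\begin{itemize}
\item[(W)] On some flat cosmology, gravitational waves are sourced and propagate as in general relativity. That is, mode by mode and for any transverse traceless stress coupled to $g$, every solution of Einstein's tensor equation is the metric part of a solution of the linearised theory.
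\item[(C)] $\Lambda$ is an integration constant of cosmology. That is, for any $\kappa\ge0$ and any constant vacuum energy term $-\varrho\,\vol$ added to the Lagrangian, every cosmology obeys
\be\label{friedmann}
2\dot H+3H^2+\kappa/a^2=\Lambda+\varrho\,,\qquad\dot\Lambda=0\,.
\ee
Moreover, for $\kappa=\varrho=0$ there is a smooth family of cosmologies, on a common time interval, parametrised by an open set of initial values $(a,H,\Lambda)$.
\item[(P)] This $\Lambda$ is a fixed smooth function of the 0-form fields, as it is in \cite{GK}. Every scalar that can be built in the exterior algebra of the fields is of this kind.
\end{itemize}
We shall prove that {\it (W) implies $n\ge9$; (W) and (C) imply $n\ge10$; and all three imply $n\ge11$.}

The first and the last bounds are attained. The action (\ref{IG}) without $\chi$ has $n=9$, and the action (\ref{I}) has $n=11$. Both satisfy (W) by (\ref{reduced}). The latter also satisfies (C) and (P) by (\ref{efe}), the family being given by $w_I=0$ and $6a^3c=U'(\lambda)\int a^3\,dt$ near any $\lambda$ with $U'\neq0$.

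The proof starts from a normal form. Use the gauge (\ref{gauge}), and suppose that $\Phi$ is restricted to 0-form components $s$ that are singlets under rotations. The Lagrangian is then built from $(t,s)$, their differentials, and the rotational invariants of $\bbe^I$, $\bTheta^I$ and $\bF^I$. There are no such invariants in degrees 1 and 2. In degree 3 they are $\bv$, $\bbe^I\wedge\bTheta^I$ and $\bbe^I\wedge\bF^I$. In degree 4 they are spanned by $\bSigma^I\wedge\bF^I$, $\bF^I\wedge\bF^I$ and
\be
\bSigma^I\wedge\bTheta^I=\bd\bv\,,\quad \bTheta^I\wedge\bF^I=\bd(\bbe^I\wedge\bF^I)\,,\quad \bTheta^I\wedge\bTheta^I=\bd(\bbe^I\wedge\bTheta^I)-2\bSigma^I\wedge\bF^I\,.
\ee
When $(t,s)$ depend on one coordinate only, integration by parts therefore gives
\be\label{normal}
\bL\simeq f\,\bSigma^I\wedge\bF^I+h\,\bF^I\wedge\bF^I+\bbeta_0\wedge\bv+\bbeta_1\wedge\bbe^I\wedge\bTheta^I+\bbeta_2\wedge\bbe^I\wedge\bF^I\,.
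\ee
Here $f,h$ are real functions and the $\bbeta_j$ are real 1-forms on the space of the $(t,s)$.

{\it Nine components.} A form of degree 1, 2 or 3 in a non-trivial representation has at least 16 components, so we may assume there is none. Suppose also that the 0-forms contain no spin $\ge2$ under rotations. We show that (W) fails.

Any 4-forms in $\Phi$ multiply functions of the 0-forms, and do not enter the equation for $\bomega$. The other fields in $\Phi$, and $\tau$, have no perturbation of helicity $\pm2$. To find the tensor equations we may thus freeze $\tau$ and $\Phi$ at their background values. There a Lorentz-singlet 1-form is proportional to $\bd t$, a 2-form vanishes, and a 3-form appears only in terms independent of $\bbe^I$ and $\bA^I$. Hence (\ref{normal}) applies, with $\bbeta_j=b_j(t)\,\bd t$.

Let $\varepsilon_{ij}$ be a real transverse traceless mode with $\varepsilon_{ij}\varepsilon_{ij}=1$ and $\mathrm{curl}\,\varepsilon=p\,\varepsilon$, where $p$ is any non-zero real number. Put
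\be
\bbe^I=\left(a\,\delta_{Ij}+X(t)\,\varepsilon_{Ij}\right)\bd x^j\,,\qquad \bA^I=\left(q\,\delta_{Ij}+Y(t)\,\varepsilon_{Ij}\right)\bd x^j\,,
\ee
with $q=ac$. By (\ref{trace}), the quadratic part of (\ref{normal}), including a source $J$, is
\be
L_2=-mX\dot Y+\tfrac12\mu_1Y^2+\mu_2XY+\tfrac12\mu_3X^2+JX\,,
\ee
where $m=fa$ and
\begin{gather}
\mu_1=-2\dot h\,(p-q)-b_2a\,,\qquad \mu_2=b_2(p-q)-2b_1a\,,\nonumber\\
\mu_3=2b_1(p-q)-b_0a-f\dot q\,.
\end{gather}
With $Z=m\dot X+(\dot m+\mu_2)X$, the equations are $Z+\mu_1Y=0$ and $-m\dot Y+\mu_2Y+\mu_3X+J=0$. Where $\mu_1\ne0$ they imply
\be\label{wave}
m\dot Z-\left(\mu_2+m\dot\mu_1/\mu_1\right)Z+\mu_1\mu_3X+\mu_1J=0\,.
\ee
Einstein's equation for the same mode is
\be\label{einsteinwave}
\ddot X+H\dot X+\left(p^2/a^2-\dot H-2H^2\right)X-J/a=0\,,
\ee
and it allows $X$, $\dot X$ and $J$ to be chosen freely at any instant.

By (W), the equation (\ref{wave}) must then be $m^2$ times (\ref{einsteinwave}), so that $\mu_1=-m^2/a$. At an instant where $\mu_1=0$, the equation $Z=0$ forces $m=0$ and $\dot m+\mu_2=0$. Thus $\mu_1=-m^2/a$ always holds, and $\mu_1$ does not depend on $p$. If $m$ vanished identically, we would get $\mu_3X+J=0$ for arbitrary $X$ and $J$, which is impossible. So take an instant with $m\neq0$. The coefficients of $p^2X$ in the two equations then give
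\be\label{imag}
f^2=-b_2^2\,,\qquad f\neq0\,,
\ee
which has no real solution. This extends to the whole class the wrong sign found for the two-term action in \cite{ZUMK}.

The 0-forms must therefore contain spin $\ge2$. The smallest real representations that do so are the symmetric traceless tensor, with $9=5+3+1$ components, and the Weyl-type tensor, with $10=5+5$. All others have at least 14. This proves $n\ge9$.

If $n\le10$, then $\Phi$ is either the Weyl-type 0-form, or the symmetric traceless 0-form with at most one singlet 0-form or 4-form. In each case there are at most two rotational singlets $s$ among the 0-forms.

{\it Ten components.} Let $\Phi$ consist of 0-forms. In a cosmology, $\bbe^I=a\hat\bbe^I$ and $\bA^I=\hat\bGamma^I+q\hat\bbe^I$, where the hats refer to the space of constant curvature $\kappa$. Then $\bF^I=\bd q\wedge\hat\bbe^I+(q^2-\kappa)\hat\bSigma^I$ and $\bTheta^I=\bd a\wedge\hat\bbe^I+2aq\hat\bSigma^I$. With $q=ac$ and the vacuum energy included, (\ref{normal}) reduces to the line integral of
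\begin{gather}
\btheta=a^3\left(\balpha-\varrho\,\bd t\right)-\kappa a\,\bgamma\,,\qquad \bgamma=3\bbeta_2-6c\,\bd h\,,\nonumber\\
\balpha=2f\,\bd c+\bbeta_0+c\left(6\bbeta_1-\bd f\right)+3c^2\bbeta_2-2c^3\,\bd h\,,\label{theta}
\end{gather}
on the space $\mathcal Z$ of the $(t,s,a,c)$. Note that $\bgamma=\frac12\partial_c^2\balpha$. No equation is lost in the reduction \cite{Palais,FT}: the Euler-Lagrange expressions of an invariant configuration are invariant, and there is no invariant spatial vector to give a boundary term. The cosmologies are thus exactly the curves, parametrised by $t$, that are tangent to the kernel of $\bd\btheta$.

Set $\kappa=\varrho=0$, and let $\psi(t,\xi)\in\mathcal Z$ be the family in (C), with the three parameters $\xi$. Suppose that $\bd\btheta$ has rank $\le2$ at every point of this family. The linear map $W\mapsto\iota_{\psi_*W}\bd\btheta$ on the three parameter directions then has a kernel. On an open set where its rank is maximal, choose a smooth non-vanishing $W$ in the kernel. For any function $\nu(t)$, the integral curves of $\partial_t+\nu W$ are mapped by $\psi$ to cosmologies. Take for $\nu$ a small positive bump. The resulting scale factor agrees with one member $\xi$ of the family before the bump, and with a different member after it. This is impossible, because (\ref{friedmann}) is a regular third-order equation for $a(t)$ and its solutions are unique.

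Hence $\bd\btheta$ has rank $\ge4$ at some point $x_0$ of the family. It also has a kernel there, so $\dim\mathcal Z\ge5$ and there are at least two singlets $s$. The symmetric traceless tensor has only one. This proves $n\ge10$.

{\it Eleven components.} Now assume (P) and $n=10$. The Weyl-type tensor has no singlet and is excluded by the last step. If the tenth component is a 4-form, it multiplies a function of $(t,s)$, which vanishes on solutions. By (P) the family sweeps out an open set of $(t,s)$. On that set the 4-form drops out of the reduced action, and the last step excludes this case too.

There remains the case of two singlets, $\dim\mathcal Z=5$. Near $x_0$, and for small $\kappa\ge0$ and $\varrho$, the kernel of $\bd\btheta$ is a line on which $\bd t\ne0$. A cosmology thus passes through every point, and by (C) it stays in a level set of $\Lambda(t,s)$. Since $\Lambda$ is a parameter of the family, $\bd\Lambda\wedge\bd t\neq0$ at $x_0$. The level set $\mathcal Z_0$ through $x_0$ therefore has the coordinates $(t,s,a,c)$, now with a single $s$. The kernel is tangent to it, so $\bd\btheta\wedge\bd\btheta=0$ on $\mathcal Z_0$. With $y=\kappa/a^2$, this reads
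\be\label{degenerate}
\left(3\balpha-3\varrho\,\bd t-y\,\bgamma\right)\wedge\left(\bd\balpha-y\,\bd\bgamma\right)=0\,,
\ee
identically in $\varrho$ and $y$.

The coefficient of $\varrho$ gives $\bd t\wedge\bd\balpha=0$, that is, $\partial_c\alpha_s=2\partial_sf$. The right-hand side does not depend on $c$, so the $\bd s$ components of $\bbeta_2$ and $\bd h$ vanish. Locally we can then write
\be\label{PE}
\balpha=\bd P+E\,\bd t\,,\qquad\bgamma=\gamma\,\bd t\,,\qquad P=2fc+P_0(t,s)\,,\qquad\gamma=\tfrac12\partial_c^2E\,.
\ee
Here $\bd P\wedge\bd t\ne0$. Indeed, $\bd\btheta$ is symplectic on the four-dimensional slices of constant $t$ in $\mathcal Z$, so its restriction $3a^2\bd a\wedge\bd P$ to a hypersurface of a slice cannot vanish. The terms of order $y^0$ and $y^1$ in (\ref{degenerate}) now give $\bd P\wedge\bd E\wedge\bd t=0$ and $\bd P\wedge\bd\gamma\wedge\bd t=0$. Thus $E$ and $\gamma$ are functions of $(t,P)$ only.

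Varying $P$ and $a$ in (\ref{theta}), we find that the cosmologies obey
\be\label{hamilton}
3H=\partial_PE-y\,\partial_P\gamma\,,\qquad \dot P=\varrho-E+\tfrac13y\gamma\,.
\ee
Insert these into (\ref{friedmann}), where $\Lambda$ is now a fixed number. At $y=0$, the coefficient of $\varrho$ gives $\partial_P^2E=3/2$. By (\ref{PE}) it follows that $\gamma=3f^2$. This is independent of $c$, so $f\,\partial_P\gamma=0$. Hence $\partial_P\gamma$ vanishes where $f\neq0$. It also vanishes in the interior of the set $f=0$, and so everywhere by continuity. The coefficient of $y$ in (\ref{friedmann}) is then $\gamma/3+1=0$, or
\be\label{imag2}
f^2=-1\,.
\ee
This contradiction proves $n\ge11$.

The two obstructions (\ref{imag}) and (\ref{imag2}) are both solved by $f=\pm i$ and $b_2=-1$. These are the values in the self-dual theory of \cite{ZUMK}.

\section{Conclusion}

The two dark parameters of cosmology can both be integration constants of a real Lorentz connection coupled to the Khronon. The 12 boost components of the connection give the triad, and the fact that $\bbe^0$ is exact gives the CDM. Of the 12 rotational components, 8 are fixed by the coframe. The other 4 make up the 3-form conjugate to $\Lambda$.

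The results are classical and concern the broken phase. As in \cite{ZUMK,GK}, the dust is irrotational, its sign is an initial condition, and the description ends at its caustics. The converse in Section \ref{cc} shows that $\Lambda$ and $\rho$ can be chosen independently, so their common origin does not by itself explain their similar observed size. The Khronon appears undifferentiated in (\ref{Omega}), and we have not imposed the shift symmetry required in \cite{KZZ}. We leave open whether ten components suffice if (P) is dropped.

In summary, the result of \cite{GK} is strengthened in three ways.
\begin{itemize}
\item Complex fields are not needed. The real polynomial actions (\ref{I}) and (\ref{so4}) give Lorentzian gravity with the $\Lambda$ and the CDM, without reality conditions or a Wick rotation.
\item Additional fields are not needed. The rational action (\ref{two}) contains only $\bomega$ and $\tau$, and its integration constant $\Lambda$ is non-negative.
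\item The cost of a real polynomial action is determined. It is nine extra components under (W), and eleven under (W), (C) and (P).
\end{itemize}

\end{document}
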